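# One cube and one gadget: a short proof of the complexity of the numerical syllogistics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pratt-Hartmann proved that satisfiability is strongly NP-complete for every logic between the numerically definite syllogistic and one-variable logic with counting. He also proved that it is NEXPTIME-complete for every logic between the numerically definite relational syllogistic and two-variable logic with counting. We obtain both lower bounds from one short reduction, which builds a Boolean cube and uses a single gadget. The NP bound is the case of dimension zero. We also give short, complete proofs of both upper bounds.

## 1. Introduction

Let $\mathcal C^k$ ($k=1,2$) be function-free first-order logic with $k$ variables, predicates of arity at most $k$, and the quantifiers $\exists_{\le C},\exists_{\ge C},\exists_{=C}$. The *numerically definite syllogistic* $\mathcal N^1$ consists of the sentences
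$$Qx\,(p(x)\wedge q(x)),\qquad Qx\,(p(x)\wedge\neg q(x)).$$
The *numerically definite relational syllogistic* $\mathcal N^2$ adds the sentences
$$Qx\,\bigl(p(x)\wedge Q'y\,(q(y)\wedge r(x,y))\bigr).$$
Here $p,q,r$ are predicate symbols, and each of $Q,Q'$ has the form $\exists_{\le C}$ or $\exists_{\ge C}$. The input to a satisfiability problem is a finite set of formulas. Numbers are written in binary unless stated otherwise.

**Theorem** (Pratt-Hartmann [1]).

1. *For every logic between $\mathcal N^1$ and $\mathcal C^1$, satisfiability coincides with finite satisfiability and is NP-complete. It remains NP-hard under unary coding.*
2. *For every logic between $\mathcal N^2$ and $\mathcal C^2$, satisfiability and finite satisfiability are both NEXPTIME-complete.*

### Previous proofs

In [1], NP-hardness is proved from 3-colourability; [2] builds on that reduction to restrict the subscripts further.

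The longest proof in [1] is the separate NEXPTIME-hardness proof for $\mathcal N^2$, and I know of no other proof of that result. It builds a torus with binary counters, in a language stronger than $\mathcal N^2$. A second stage removes the illegal clauses using complemented predicates, a "notebook" of elements representing literals, and a new binary predicate for each clause.

Membership of $\mathcal C^1$ in NP rests on the sparse-solution argument of Eisenbrand and Shmonin [3]; see [1, 4, 5]. Membership of $\mathcal C^2$ in NEXPTIME is quoted in [1] from [6], and its proof was simplified in [7]. See [8] for a recent treatment of finite models.

### What is new

The main contribution is Proposition 1, which replaces both hardness proofs. It rests on two observations.

- Incrementing a counter involves carries, which $\mathcal N^2$ cannot describe directly. But it can directly say "flip this bit and preserve those bits". So we build a cube instead of a torus.
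- Clauses can be imposed on the cube within $\mathcal N^1$, by counting and padding. The same gadget also makes pairs of predicates complementary.

The counters, the intermediate language, the notebook, the binary predicates for clauses and the separate NP reduction all disappear. The padding adapts the "rubbish dump" of [1], used there only to colour the grid. Using a cardinality bound to make addresses unique is an idea found in Tobies [9].

The upper bounds streamline known arguments. For $\mathcal C^1$ we need no normal form. For $\mathcal C^2$ we follow the plan of [6, 7], without its exact-count normal form. That proof (Section 4) has no counterpart in [1] and is included so that no part of the Theorem is quoted.

The only complexity results we assume are that 3-SAT is NP-hard, that the tiling problem stated in Lemma 2 is NEXPTIME-hard, and that solvability of integer linear inequalities over $\mathbb N$ is in NP [10].

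## 2. Both lower bounds

A *dependency quantified Boolean formula* (DQBF) of dimension $n\ge0$ consists of:

- Boolean variables, among them $x_1,\dots,x_n$;
- a set $D_v\subseteq\{1,\dots,n\}$ for each variable $v$, with $D_{x_i}=\{i\}$;
- clauses, each a set of one, two or three literals.

A *solution* is a family $(\sigma_a)_{a\in\{0,1\}^n}$ of assignments, each satisfying all the clauses, such that $\sigma_a(x_i)=a_i$ and $\sigma_a(v)$ depends only on the coordinates of $a$ in $D_v$. Write $a^i$ for $a$ with bit $i$ flipped. The dependency condition is equivalent to
$$\sigma_a(v)=\sigma_{a^i}(v)\quad\text{whenever } i\notin D_v.\tag{$*$}$$
In dimension $0$, solvability is just 3-SAT.

We identify predicates with their extensions. In $\mathcal N^1$ we can bound $|p\cap q|$, and hence $|p|$, from above and below. We can also say $p\subseteq q$, as $|p\setminus q|\le0$. From $\mathcal N^2$ we need only two more forms:

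- "every $p$ $r$'s some $q$", which is $\exists_{\le0}x\,(p(x)\wedge\exists_{\le0}y\,(q(y)\wedge r(x,y)))$;
- "no $p$ $r$'s any $q$", which is $\exists_{\le0}x\,(p(x)\wedge\exists_{\ge1}y\,(q(y)\wedge r(x,y)))$.

**Proposition 1.** *From a DQBF $F$ one can compute in polynomial time a set $\Phi$ of $\mathcal N^2$-sentences such that $\Phi$ has a finite model if $F$ is solvable, and no model otherwise. In dimension $0$, $\Phi$ lies in $\mathcal N^1$ and its subscripts are at most $3$.*

*Proof.* Add to $F$ the trivial clause $\{v,\bar v\}$ for each variable $v$, and put $N=2^n$. Regard every literal as a unary predicate, so that $v$ and $\bar v$ are two unrelated symbols. Take further unary predicates $t,o_c,s_{c,\ell}$ and binary predicates $r_1,\dots,r_n$. The set $\Phi$ says:

1. $|t|=N$, and $v\cap\bar v=\emptyset$ for each variable $v$.
2. For each clause $c$, each $\ell\in c$ and each $\ell'\in c\setminus\{\ell\}$ (if any):
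$$t\subseteq o_c,\quad |o_c|\le|c|N,\quad |s_{c,\ell}\cap o_c|\ge N,\quad s_{c,\ell}\subseteq\ell,\quad s_{c,\ell}\cap s_{c,\ell'}=\emptyset.$$
3. For each $i$: every $t$ $r_i$'s some $t$; no $x_i$ $r_i$'s any $x_i$; no $\bar x_i$ $r_i$'s any $\bar x_i$.
4. For each $i$ and $v$ with $i\notin D_v$: no $v$ $r_i$'s any $\bar v$; no $\bar v$ $r_i$'s any $v$.

This is computable in polynomial time. If $n=0$, then $N=1$ and groups 3 and 4 are empty, which proves the last claim.

*A model gives a solution.* By group 2, the $|c|$ sets $s_{c,\ell}\cap o_c$ are disjoint, have at least $N$ elements each, and lie in a set with at most $|c|N$ elements. So they cover $o_c$, and therefore
$$t\subseteq\bigcup_{\ell\in c}\ell\qquad\text{for every clause }c.$$
By the trivial clauses and group 1, each element of $t$ lies in exactly one of $v,\bar v$. It thus defines an assignment, and this assignment satisfies every clause. Call its values on $x_1,\dots,x_n$ the *address* of the element.

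By groups 3 and 4, an element of $t$ with address $a$ has an $r_i$-successor in $t$ with address $a^i$. The two elements agree on every $v$ with $i\notin D_v$. The set of addresses is nonempty and closed under flips, so all $N$ addresses occur. Since $|t|=N$, each occurs exactly once. Let $\sigma_a$ be the assignment of the element with address $a$. The agreement just noted is $(*)$.

*A solution gives a finite model.* Let $t=\{0,1\}^n$ and $r_i=\{(a,a^i):a\in t\}$. For each $a\in t$ and each clause $c$, choose one $\ell\in c$ that is true under $\sigma_a$. Put $a$ into $s_{c,\ell}$, and put a separate new dummy element into $s_{c,\ell'}$ for each other $\ell'\in c$. Finally set
$$o_c=\bigcup_{\ell\in c}s_{c,\ell},\qquad \ell=\bigcup_{c\ni\ell}s_{c,\ell}.$$
Each $s_{c,\ell}$ has exactly $N$ elements, and group 2 holds by construction. Each dummy lies in just one literal, and each $a\in t$ lies only in literals true under $\sigma_a$. This gives group 1. The edges stay inside $t$, so groups 3 and 4 follow from $\sigma_a(x_i)=a_i$ and $(*)$. ∎

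The hardness of DQBF is due to Peterson, Reif and Azhar [11]. We include the standard two-copy argument (compare [12]).

**Lemma 2.** *Solvability of DQBFs is NEXPTIME-hard.*

*Proof.* There are a finite set $\Gamma$ and relations $H,V\subseteq\Gamma^2$ for which the following tiling problem is NEXPTIME-hard ([13, Theorem 6.1.2]; [9, Corollary 3.3]). Given $w_0,\dots,w_{k-1}\in\Gamma$, is there a map $f:(\mathbb Z/2^{k+1}\mathbb Z)^2\to\Gamma$ such that $f(j,0)=w_j$ for $0\le j<k$, and the values at horizontally and vertically consecutive cells lie in $H$ and $V$ respectively?

Let $x_1,\dots,x_{4(k+1)}$ encode two cells $a,b$. Take a block of variables $y$ depending on the bits of $a$, and a block $z$ depending on the bits of $b$. A circuit of polynomial size checks that $y,z$ encode members of $\Gamma$ and that
$$\begin{aligned}
b=a&\ \Rightarrow\ y=z, & b=a+(1,0)&\ \Rightarrow\ (y,z)\in H,\\
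a=(j,0)&\ \Rightarrow\ y=w_j\quad(0\le j<k),\qquad & b=a+(0,1)&\ \Rightarrow\ (y,z)\in V.
\end{aligned}$$
Give each gate a variable depending on all the $x_i$. Clauses of size at most three say that the gates are evaluated correctly and that the output is true.

A solution now amounts to two functions $y=f(a)$ and $z=g(b)$ that pass the check for all $a,b$. The first implication says that $f=g$. The others then say that $f$ is a tiling. ∎

Proposition 1 in dimension $0$ gives the lower bound in part 1 of the Theorem, even under unary coding. With Lemma 2, it gives both lower bounds in part 2.

## 3. The upper bound for $\mathcal C^1$

We first make some routine simplifications, for both $\mathcal C^1$ and $\mathcal C^2$. Conjoin the input and close it existentially, obtaining a sentence $\varphi$. Replace each proposition letter by $\exists x\,P(x)$, with $P$ fresh. Simulate each constant $c$ by a predicate $P_c$ with $\exists_{=1}x\,P_c(x)$. Here $x=c$ becomes $P_c(x)$, and any other occurrence of $c$ becomes a variable not occurring in its atom, quantified over $P_c$. Replace $x=x$ by a tautology.

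By the Löwenheim–Skolem theorem, it suffices to consider countable models. Accordingly, multiplicities in multisets lie in $\mathbb N\cup\{\infty\}$, and $\infty\cdot0=0$.

The next lemma is the argument of Eisenbrand and Shmonin [3], applied to an extremal solution (compare [14]).

**Lemma 3.** *Let $X$ be a multiset of vectors in $\{0,\dots,d\}^m$. There is a multiset $X'$ with the same sum that uses only vectors occurring in $X$, and at most $m(m+1)\log_2(d+1)+m$ distinct ones. If $X$ is finite, so is $X'$.*

*Proof.* Suppose first that $X$ is finite, with distinct members $v_1,\dots,v_L$, so that $L\le(d+1)^m$. Take the lexicographically least $z\in\mathbb N^L$ such that $\sum_j z_jv_j$ is the sum of $X$. Let its support have size $k$.

Distinct subsets $I,J$ of the support satisfy $\sum_{j\in I}v_j\ne\sum_{j\in J}v_j$. Otherwise both vectors $z\pm(\mathbf 1_I-\mathbf 1_J)$ would be candidates, and one of them would precede $z$. Counting possible subset sums gives
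$$2^k\le(dL+1)^m\le(d+1)^{m(m+1)}.$$

In general, apply this to the vectors of finite multiplicity. Then, for each infinite coordinate of the sum of $X$, retain one vector of infinite multiplicity that is positive in that coordinate. ∎

**Proposition 4.** *$\mathcal C^1$ has the finite model property, and its satisfiability problem is in NP.*

*Proof.* Let $\varphi$ have $m$ subformulas. Each element of a structure determines a vector in $\{0,1\}^m$, listing their truth values at that element. By induction on subformulas, a nonempty multiset $X$ of vectors arises from a model of $\varphi$ exactly when every vector in $X$

- respects the Boolean connectives and makes $\varphi$ true, and
- makes a subformula $\exists_{\bowtie C}x\,\psi$ true if and only if the $\psi$-coordinate of the sum of $X$ is $\bowtie C$.

Take such an $X$, and let $K$ be one more than the largest subscript. Capping all multiplicities at $K$ changes none of these comparisons. This gives a model with at most $K2^m$ elements.

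Now apply Lemma 3 with $d=1$. Both conditions survive. So does the number of elements, because it is the $\varphi$-coordinate of the sum. We are left with at most $m(m+2)$ distinct vectors, each of multiplicity at most $K2^m$. These can be guessed and checked in polynomial time. ∎

This proves part 1 of the Theorem.

## 4. The upper bound for $\mathcal C^2$

**Proposition 5** ([6]). *Satisfiability and finite satisfiability for $\mathcal C^2$ are in NEXPTIME.*

### Witnesses

Repeatedly replace an innermost quantified subformula $\exists_{\ge C}y\,\psi$ by a fresh atom $P(x)$, and record the definition of $P$. Treat quantifiers on $x$ symmetrically. Treat $\exists_{\le C}$ and $\exists_{=C}$ as Boolean combinations of $\exists_{\ge C}$ and $\exists_{\ge C+1}$. In polynomial time this produces a sentence
$$\forall x\,\alpha(x)\ \wedge\ \bigwedge_h\forall x\,\bigl(P_h(x)\leftrightarrow\exists_{\ge C_h}y\,\psi_h(x,y)\bigr),\tag{$\dagger$}$$
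with $\alpha$ and the $\psi_h$ quantifier-free, that is satisfiable over the same domains as $\varphi$. Put $d=2+\sum_hC_h$.

A *1-type* gives the truth values of all atoms at one element. A *2-type* does so for an ordered pair of distinct elements; its *reverse* is obtained by swapping them.

Call a 2-type *harmless* if it satisfies $\psi_h(x,y)\to P_h(x)$ for every $h$. Call a finite multiset $S$ of 2-types *adequate* for a 1-type $\pi$ if $\pi\models\alpha$ and, for every $h$,
$$\pi\models P_h(x)\iff \#\{\tau\in S:\tau\models\psi_h\}+[\pi\models\psi_h(x,x)]\ \ge\ C_h.$$
The bracket is $1$ if its condition holds and $0$ otherwise.

A *good list* for an element $a$ is a finite set $L\not\ni a$ such that the types of the pairs $(a,b)$ with $b\in L$ are adequate for the type of $a$, and those with $b\notin L\cup\{a\}$ are harmless.

If every element has a good list, then $(\dagger)$ holds. Indeed, when $P_h(a)$ is true, $L\cup\{a\}$ contains enough witnesses. When it is false, that set contains too few, and there are no others.

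Conversely, in a model of $(\dagger)$, choose for each $h$ some $C_h$ elements $b$ with $\psi_h(a,b)$, or all of them if there are fewer. Let $W(a)$ be the set of chosen elements other than $a$. Then $|W(a)|\le d$, and every finite $L\supseteq W(a)$ with $a\notin L$ is a good list.

### Certificates

Take a finite nonempty set of *colours*. Each colour carries a 1-type and is declared *royal* or *common*.

An *arrow* consists of a source colour, a target colour, a 2-type extending their 1-types, and a flag, *one-way* or *two-way*. Its reverse swaps the colours, reverses the 2-type and keeps the flag. A *star* is a colour together with a finite multiset of arrows from that colour.

A *certificate* is a set of colours with a multiset of stars satisfying the following conditions.

- **(A)** The 2-types in each star are adequate for its 1-type. The reverses of the 2-types of its one-way arrows are harmless.
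- **(B)** Each star has exactly one arrow to each royal colour other than its own, and at most $d$ arrows in total to common colours.
- **(C)** No star has a two-way arrow to its own colour. In a royal star, all arrows are two-way. In a common star, the two-way arrows have distinct target colours.
- **(D)** Each royal colour has exactly one star, and each common colour has at least $3d$. Over all stars, each two-way arrow occurs as often as its reverse. These counts include multiplicities.
- **(E)** For any two common colours, possibly equal, some 2-type extending their 1-types is harmless and has a harmless reverse.

Let $T$ be the number of 1-types.

**A model gives a certificate with at most $3d(d^2+1)T$ colours.** Join $a$ and $b$ when $b\in W(a)$ and $a\in W(b)$. This graph has degree at most $d$. Colour it greedily with $d^2+1$ colours so that vertices at distance one or two receive different colours. Refine the colouring by 1-types. Then split each class with fewer than $3d$ elements into singletons. Declare the singleton classes royal and the others common, and discard unused colours.

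Let $L(a)$ consist of $W(a)$ and all royal elements other than $a$. The star of $a$ has one arrow for each $b\in L(a)$, recording the colours and the 2-type of $(a,b)$. This arrow is two-way exactly when $a\in L(b)$.

Conditions (A), (B) and (D) are immediate. For (C), a royal element is listed by all other elements, and two-way arrows between common elements are edges of the graph just coloured.

For (E), take $3d$ elements of each of the two colours. They form at least $3d(3d-1)$ ordered pairs $(a,b)$ with $a\ne b$. At most $6d^2$ of these have $b\in W(a)$ or $a\in W(b)$. Since $d\ge2$, some pair has neither property, and its 2-type is as required.

**A certificate gives a model.** Take one element for each occurrence of a star, with the prescribed 1-type. We realize the arrows of each element by distinct other elements, assigning the corresponding 2-types.

1. By (D), match the occurrences of each two-way arrow with those of its reverse, and connect their owners. The owners are distinct by (C). No pair is connected twice: this follows from (C) if one member is common, and from (B) if both are royal.

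2. Realize each one-way arrow to a royal colour by the unique element of that colour. The source has no other arrow to that colour, and the target has no one-way arrows, so there is no conflict. By (B), every pair with a royal member now has a 2-type.

3. The remaining arrows are one-way and join common colours. As in Grädel, Kolaitis and Vardi [15], split each common class into three blocks of size at least $d$, numbered modulo $3$. An element in block $j$ picks distinct targets in block $j+1$ of the required colours, avoiding its partners from step 1. There is room by (B). No pair is picked from both ends, since $j+2\not\equiv j\pmod 3$.

4. Give every remaining pair a 2-type supplied by (E).

By (A) and (E), the targets of each element form a good list. So the structure is a model of $(\dagger)$. Both constructions preserve finiteness.

### The algorithm

Encode a star by a vector consisting of the indicator of its colour and the multiplicity of each arrow. By (B) and (C), the entries are at most $d$. With the above bound on colours, both $d$ and the dimension are at most exponential in a polynomial of $|\varphi|$.

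Conditions (A)–(C) concern single stars, (D) concerns only the sum of the vectors, and (E) concerns only the colours. By Lemma 3, exponentially many distinct stars therefore suffice, and a finite certificate stays finite.

Guess the colours, these stars, and which stars have infinite multiplicity. For finite satisfiability, allow no infinite multiplicities. Check (A)–(C) and (E) directly. Any constraint in (D) with an infinite term is decided by the guess. The other constraints form an exponential-size system of linear equations and inequalities over $\mathbb N$ in the finite multiplicities. Its solvability can be verified in nondeterministic time polynomial in its size [10]. ∎

This completes the proof of the Theorem.

## 5. Two remarks

**Binary coding is needed in part 2.** Every $\mathcal N^2$-sentence is a cardinality restriction in the description logic $\mathcal{ALCQ}$. Under unary coding, satisfiability of finite sets of such restrictions is in EXPTIME [9, Corollary 4.8]. So the large subscripts in Proposition 1 cannot be avoided unless EXPTIME = NEXPTIME.

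**Incompleteness.** A further result of [1] is that its proof system $\mathcal M$ is incomplete, even when the premises fix the size of every predicate and of its complement. The proof uses the fact that the rules remain sound when cardinality is replaced by a measure. The same idea works with a four-element example. Take the premises
$$|t|=3,\qquad |\neg t|=1,\qquad |u|=|\neg u|=|s_i|=|\neg s_i|=2,$$
$$s_i\subseteq t,\qquad |s_i\cap s_j|\le1,\qquad |u\cap s_i|\ge1\qquad(i,j\in\{1,2,3\},\ i\ne j).$$
They hold in $\{1,2,3,4\}$ with $t=\{1,2,3\}$, $s_i=t\setminus\{i\}$ and $u=\{1,2\}$. In every model the $s_i$ are the three two-element subsets of $t$, so the premises entail $|u\cap t|\ge2$.

Now use Lebesgue measure on $[0,4)$, with $t=[0,3)$, $s_i=t\setminus[i-1,i)$ and $u=\bigcup_{j=0}^3[j,j+\tfrac12)$. All the premises hold, but $u\cap t$ has measure $3/2$. So the conclusion is not derivable in any system that is sound for measures.

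## References

1. I. Pratt-Hartmann, On the complexity of the numerically definite syllogistic and related fragments, arXiv:cs/0701039. Journal version: *Bull. Symbolic Logic* 14 (2008), 1–28.
2. I. Pratt-Hartmann, The syllogistic with unity, arXiv:1110.2317.
3. F. Eisenbrand and G. Shmonin, Carathéodory bounds for integer cones, *Oper. Res. Lett.* 34 (2006), 564–568.
4. V. Kuncak and M. Rinard, Towards efficient satisfiability checking for Boolean algebra with Presburger arithmetic, *CADE* 2007.
5. B. Bednarczyk, One-variable logic meets Presburger arithmetic, arXiv:1810.10899.
6. I. Pratt-Hartmann, Complexity of the two-variable fragment with counting quantifiers, *J. Logic Lang. Inform.* 14 (2005), 369–395.
7. I. Pratt-Hartmann, The two-variable fragment with counting revisited, *WoLLIC* 2010.
8. M. Benedikt, C.-H. Lu and T. Tan, Analysis of logics with arithmetic, *CSL* 2026.
9. S. Tobies, The complexity of reasoning with cardinality restrictions and nominals in expressive description logics, *J. Artificial Intelligence Res.* 12 (2000), 199–217; arXiv:1106.0239.
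10. C. H. Papadimitriou, On the complexity of integer programming, *J. ACM* 28 (1981), 765–768.
11. G. Peterson, J. Reif and S. Azhar, Lower bounds for multiplayer noncooperative games of incomplete information, *Comput. Math. Appl.* 41 (2001), 957–992.
12. F.-H. Chen, S.-C. Huang, Y.-C. Lu and T. Tan, Reducing NEXP-complete problems to DQBF, arXiv:2208.06014.
13. E. Börger, E. Grädel and Y. Gurevich, *The Classical Decision Problem*, Springer, 1997.
14. I. Aliev, J. De Loera, F. Eisenbrand, T. Oertel and R. Weismantel, The support of integer optimal solutions, arXiv:1712.08923.
15. E. Grädel, P. Kolaitis and M. Vardi, On the decision problem for two-variable first-order logic, *Bull. Symbolic Logic* 3 (1997), 53–69.
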